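\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{ex}[thm]{Example}
\newtheorem{quot}{Result}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}

\begin{document}

\title{On Non-Commuting Sets, the Second Center\\ and the Commuting Complex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $nc(G)$ be the largest number of pairwise non-commuting elements of a
finite group $G$. The index of the center can be exponential in $nc(G)$. We
show that this growth is confined to the abelian section $Z_2(G)/Z(G)$, and
we find the true size of the rest of the group.

Our main result is that $|G:Z_2(G)|\leq k^{12\log k}$, where $k\leq nc(G)^2$
is the size of the largest conjugacy class. This is best possible up to the
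constant, even for groups with trivial center.

We also bound the commutator subgroup by the geometric mean of the class
sizes. It follows that the largest value of $\log|G'|$ over groups with
$nc(G)\leq n$ is $\frac12(\log n)^2+O(\log n)$.

Finally, we disprove the conjecture of Pakianathan and Yal\c c\i n that a group
with contractible commuting complex has nontrivial center.
\end{abstract}

\section{Introduction}

A subset of a finite group $G$ is non-commuting if no two of its elements
commute. As in \cite{PY}, we write $nc(G)$ for the largest size of such a
subset, $k(G)$ for the size of the largest conjugacy class, and $cc(G)$ for
the least number of abelian subgroups covering $G$. Logarithms are to base
$2$. Erd\H os and B. H. Neumann \cite{N} asked how far $nc(G)$ controls the
structure of $G$, and L. Pyber \cite{P} proved that
$$
k(G)\leq 4\,nc(G)^2 \quad\text{and}\quad cc(G)\leq |G:Z(G)|\leq c^{nc(G)}
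$$
for an absolute constant $c$. G. Lecomte \cite{L1,L2} has recently found the
exact extremal values of $|G:Z(G)|$ and of $cc(G)$. For $n\geq 9$, the largest
central index among groups with $nc(G)\leq n$ is
$4^{\lfloor (n-1)/2\rfloor}$, and it is attained only by groups isoclinic to
extraspecial $2$-groups.

These extremal groups are equal to their second center $Z_2(G)$, and their
commutator subgroup has order $2$. So the exponential bound gives no hint of
the true size of $G/Z_2(G)$ or of $G'$. In this paper we determine the order
of growth of both. Our main result is

\begin{quot}[\ref{thm: second}, \ref{ex: centerless}]
\label{result: second}
Let $G$ be a finite group, $k=k(G)$ and $n=nc(G)$. Then
$$
|G:Z_2(G)|\leq k^{12\log k}\leq n^{48\log n}.
$$
For infinitely many $m$ there is a group with trivial center, with
$k(G)\leq m$ and $nc(G)\leq m$, whose order is at least $m^{(\log m)/7}$.
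\end{quot}

P. Hall \cite{H} proved that $G/Z_2(G)$ is finite whenever $G'$ is finite, and
Podoski and Szegedy \cite{PS} gave the bound $|G'|^{2\log|G'|}$ for its order.
Since $k(G)\leq|G'|$, Result~\ref{result: second} says that, up to the
constant, their theorem stays true when $|G'|$ is replaced by $k(G)$, which
may be far smaller. Combining \cite{PS} with the known bounds for $|G'|$
gives only $k^{O((\log k)^3)}$. For groups with trivial center, the recent
paper of Gorshkov \cite{Go} gives $|G|\leq k^{64(\log k)^5}$. Our proof is
elementary.

In particular, for groups with trivial center and for perfect groups, the
exponential in Pyber's theorem can be replaced by $nc(G)^{48\log nc(G)}$.

We turn to the commutator subgroup. Wiegold \cite{W} conjectured that
$|G'|\leq k^{(1+\log k)/2}$, and Vaughan-Lee \cite{V} proved this for
nilpotent groups. For general groups, the work of Neumann and Vaughan-Lee,
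Cartwright, and Segal and Shalev led to the bound $k^{(7+\log k)/2}$ of
Guralnick and Mar\'oti (see \cite{GM} for the history). With Pyber's
inequality, this bound and the conjectured one both give
$\log|G'|\leq(2+o(1))(\log nc(G))^2$. To reach the correct asymptotics we use
the typical conjugacy class in place of the largest one.

\begin{quot}[\ref{thm: derived}, \ref{cor: derived}]
\label{result: derived}
If $a$ is the geometric mean of the numbers $|g^G|$ for $g\in G$, then
$$
|G'|\leq a^{8+(\log a)/2}.
$$
Consequently the largest value of $\log|G'|$ over all finite groups with
$nc(G)\leq n$ is $\frac12(\log n)^2+O(\log n)$.
\end{quot}

This result depends on the classification of finite simple groups, through
the facts collected in theorem~\ref{thm: cited}.

The last section concerns the commuting complex $C(G)$, whose faces are the
sets of pairwise commuting nontrivial elements of $G$. It is contractible when
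$Z(G)\neq1$. In analogy with Quillen's conjecture on $p$-subgroups \cite{Q},
Pakianathan and Yal\c c\i n conjectured the converse in \cite{PY}. We show

\begin{quot}[\ref{thm: universal}, \ref{cor: false}]
For every nonempty finite complex $\Delta$ there is a metabelian group $G$
with trivial center such that $C(G)$ is homotopy equivalent to a nonempty
wedge of copies of the suspension of $\Delta$. In particular, there is a group
with trivial center whose commuting complex is contractible.
\end{quot}

We do not find the best constant in Result~\ref{result: second}, nor the best
linear term in Result~\ref{result: derived}. We also do not settle the other
conjecture of \cite{PY}, that the non-commuting complex of a nonabelian simple
group has odd Euler characteristic.

\section{Background}

All groups are finite. We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$. For
$g\in G$ put
$$
\ell(g)=\log|g^G|, \qquad \lambda(G)=\frac1{|G|}\sum_{g\in G}\ell(g).
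$$
Thus $2^{\lambda(G)}$ is the geometric mean in Result~\ref{result: derived}.
Clearly $\ell(x^{-1})=\ell(x)$, and $\ell(xy)\leq\ell(x)+\ell(y)$ because
$(xy)^G\subseteq x^Gy^G$.

The second inequality below is the Caro--Wei bound \cite{AS} for the commuting
graph.

\begin{lem}
\label{lem: mean}
We have $\frac12\log k(G)\leq\lambda(G)\leq\log nc(G)$. In particular
$k(G)\leq nc(G)^2$.
\end{lem}
\begin{proof}
For the first inequality, average $\ell(x)\leq\ell(y)+\ell(yx)$ over $y\in G$.

For the second, order $G$ at random, and select those elements which come first
in their own centralizer. No two selected elements commute, and the expected
number selected is $\sum_g 1/|C_G(g)|$. This is the arithmetic mean of the
numbers $|g^G|$, so it is at least their geometric mean.
\end{proof}

For a normal subgroup $N$ of $G$ put
$$
\delta_N(g)=\log|g^G\cap gN|, \qquad
\delta(N)=\frac1{|G|}\sum_{g\in G}\delta_N(g).
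$$

\begin{lem}
\label{lem: drop}
Let $N$ be a normal subgroup of $G$. \\
(a) $\lambda(G/N)=\lambda(G)-\delta(N)$. \\
(b) If $M$ is a subgroup with $[M,G]\leq N$, then
$\delta_N(g)\geq\log|M:C_M(g)|$ for all $g\in G$.
\end{lem}
\begin{proof}
The class $g^G$ maps onto the class of $gN$ in $G/N$, and all fibers have size
$|g^G\cap gN|$. This gives (a). For (b), the conjugates of $g$ under $M$ all
lie in $gN$.
\end{proof}

The next facts depend on the classification. They are used only in
section~\ref{sec: derived}.

\begin{thm}
\label{thm: cited}
(a) (Guralnick, Mar\'oti \cite[Theorems 1.1 and 1.4]{GM}.) If $V$ is a
noncentral chief factor of $G$, then the mean of $\log|V:C_V(g)|$ over
$g\in G$ is at least $\frac12\log|V|$. \\
(b) (Aschbacher, Guralnick \cite{AG}.) If $V$ is a faithful irreducible
$\mathbb{F}_p\Gamma$-module, then $|H^1(\Gamma,V)|\leq|V|$. \\
(c) (See \cite{At}.) The Schur multiplier of a nonabelian simple group $T$ has
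order at most $|T|$.
\end{thm}

\section{The second center}

As in \cite{H} and \cite{PS}, we pass through the subgroup $C_G(G')$. The
difficulty is that $G'$ may need about $(\log k(G))^2$ generators, and
centralizing each of them may cost a factor $k(G)$. We avoid this loss twice,
in propositions~\ref{pro: generate} and~\ref{pro: compress}.

Throughout this section, $k=k(G)$ and $b=\log k$. If $G$ is nonabelian, then
$b\geq1$.

\begin{pro}
\label{pro: generate}
If $G$ is nonabelian, then $G'$ is contained in a subgroup generated by at most
$8b$ elements. Hence $|G:C_G(G')|\leq k^{8b}$.
\end{pro}
\begin{proof}
Let $x$ be noncentral, and let $N$ be the normal subgroup generated by the
commutators $[x,g]$ with $g\in G$. If $y$ does not commute with $x$, then $y$
and $y^x$ are distinct elements of $yN$, so $\delta_N(y)\geq1$. This holds for
at least half of all $y$. Thus $\lambda(G/N)\leq\lambda(G)-\frac12$ by
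lemma~\ref{lem: drop}.

Repeat this in $G/N$ for as long as the quotient is nonabelian. The process
stops after $s\leq2\lambda(G)\leq2b$ steps. It yields elements $x_1,\dots,x_s$
such that $G'$ is generated by the commutators $[x_i,g]$. In particular $G'$
lies in the subgroup generated by
$$
\Omega=x_1^G\cup\dots\cup x_s^G .
$$

We now look for a subgroup with few generators which is transitive on each of
these classes. Call an orbit of a subgroup $Y$ on $\Omega$ incomplete if it is
not a whole class of $G$, and let $o(Y)$ be the number of incomplete orbits.
Note that $o(Y)\neq1$, and that $o(1)\leq sk\leq2^{2b+1}$.

The setwise stabilizer of an incomplete orbit is a proper subgroup of $G$. So
there is $y\in G$ which stabilizes at most half of the incomplete orbits of
$Y$. Each of the others merges with at least one more of them in
$\langle Y,y\rangle$. Hence $o(\langle Y,y\rangle)\leq\frac34o(Y)$.

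Since $\log\frac43>\frac25$, after $\lceil5b\rceil\leq6b$ such steps we reach a
subgroup $Y$ with $o(Y)<2$, that is, with $o(Y)=0$. Then
$\langle Y,x_1,\dots,x_s\rangle$ contains $\Omega$, and so it contains $G'$. It
has at most $8b$ generators, and the centralizer of each has index at most $k$.
\end{proof}

The next lemma plays the role of the rank estimates used in Flanders' work
\cite{F} on spaces of matrices of bounded rank.

\begin{lem}
\label{lem: images}
Let $f$ and $g$ be homomorphisms from a group $U$ to an abelian group, written
additively. Put $h=f-g$ and $K=\ker h$. Then
$$
|f(U)|\,|g(U)|\geq|h(U)|\cdot\left|\frac{g(K)+h(U)}{h(U)}\right|^2 .
$$
\end{lem}
\begin{proof}
The left side equals $|f(U)+g(U)|\cdot|f(U)\cap g(U)|$. The sum contains
$g(K)+h(U)$, and the intersection contains $f(K)=g(K)$. Finally $|g(K)|$ is at
least the order of $(g(K)+h(U))/h(U)$.
\end{proof}

Put $A=C_G(G')$ and $B=[A,G]$. Then $B\leq A\cap G'\leq Z(A)$. So for each
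$y\in G$ the map
$$
d_y:A\rightarrow B, \qquad d_y(a)=[a,y],
$$
is a homomorphism to an abelian group, and its image has order
$|A:C_A(y)|\leq k$. Since $G'$ centralizes $A$, the map $d_y$ depends only on
the coset $yG'$. Therefore
\begin{equation}
\label{eq: equivariant}
d_y(a)^z=d_y(a^z) \qquad (a\in A,\ y,z\in G).
\end{equation}
We also have the usual identity
\begin{equation}
\label{eq: cocycle}
d_{yz}(a)=d_z(a)\,d_y(a)^z .
\end{equation}

\begin{pro}
\label{pro: compress}
There are normal subgroups $U\leq A$ and $N\leq B$ of $G$ such that
$$
[U,G]\leq N \quad\text{and}\quad |A:U|=|N|\leq k^2 .
$$
\end{pro}
\begin{proof}
For any pair of normal subgroups $U\leq A$ and $N\leq B$ of $G$, put
$$
\rho(y)=\log|d_y(U)N/N| ,
$$
and let $\bar\rho$ be the mean of $\rho$ over $G$. Suppose that $\rho(z)>0$ for
some $z$. Define a new pair by
$$
U_1=\{a\in U : d_z(a)\in N\}, \qquad N_1=d_z(U)N .
$$
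These subgroups are normal in $G$ by (\ref{eq: equivariant}), and
$|U:U_1|=|N_1:N|=2^{\rho(z)}$. Let $\rho_1$ be the function attached to the
new pair.

Fix $y\in G$, and apply lemma~\ref{lem: images} to the maps $U\rightarrow B/N$
given by $f(a)=d_{yz}(a)$ and $g(a)=d_y(a)^z$. By (\ref{eq: cocycle}) their
difference is $d_z$, which has kernel $U_1$ and image $N_1/N$. Conjugation by
$z$ preserves $N$ and $N_1$, so we obtain
$$
\rho(yz)+\rho(y)\geq\rho(z)+2\rho_1(y).
$$
Averaging over $y$ gives $\bar\rho_1\leq\bar\rho-\frac12\rho(z)$.

Start from the pair $(A,1)$, for which $\bar\rho\leq b$, and repeat this step
until $\rho$ is identically zero. The numbers $\rho(z)$ used along the way add
up to at most $2b$. So the final pair has the stated properties.
\end{proof}

\begin{thm}
\label{thm: second}
For every finite group $G$, with $k=k(G)$ and $n=nc(G)$, we have
$$
|G:Z_2(G)|\leq k^{12\log k}\leq n^{48\log n}.
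$$
\end{thm}
\begin{proof}
We may assume that $G$ is nonabelian. Take $U$ and $N$ from
proposition~\ref{pro: compress}. A chain of subgroups of $N$ has length at most
$\log|N|\leq2b$. Hence there are elements $z_1,\dots,z_t\in G$, with $t\leq2b$,
whose common centralizer in $N$ is $N\cap Z(G)$.

Let $a\in U$ commute with every $z_i$, and let $y\in G$. Then $[a,y]$ lies in
$N$, and by (\ref{eq: equivariant}) it commutes with every $z_i$. So $[a,y]$ is
central. This shows that
$$
C_U(z_1,\dots,z_t)\leq Z_2(G).
$$
The subgroup on the left has index at most $k^{2b}$ in $U$. With
proposition~\ref{pro: generate} we get
$$
|G:Z_2(G)|\leq k^{8b}\cdot k^2\cdot k^{2b}\leq k^{12b}.
$$
The second inequality follows from lemma~\ref{lem: mean}.
\end{proof}

If $Z(G)=1$, then $Z_2(G)=Z(G)$. By Gr\"un's lemma the same holds if $G$ is
perfect. Thus we have

\begin{cor}
If $G$ has trivial center or is perfect, then
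$$
cc(G)\leq|G:Z(G)|\leq nc(G)^{48\log nc(G)} .
$$
\end{cor}

The following groups show that only the constants can be improved in
theorem~\ref{thm: second}.

\begin{ex}
\label{ex: centerless}
Let $c\geq1$ and $m=2\cdot9^c$. There is a group $G$ with trivial center such
that $k(G)\leq m$, $nc(G)\leq m$ and $|G|\geq m^{(\log m)/7}$.
\end{ex}
\begin{proof}
Let $X$ and $W$ be vector spaces of dimension $c$ over $\mathbb{F}_3$. Let
$D=\Hom(X,W)$ act on $X\oplus W$ by $\varphi:(x,w)\mapsto(x,w+\varphi(x))$, and
let $\tau$ be an involution acting as $-1$. Put
$$
G=(X\oplus W)\rtimes(D\times\langle\tau\rangle).
$$
The action is faithful and $\tau$ fixes only $0$, so $Z(G)=1$.

The subgroup $E=W\times D$ is abelian and normal, it has index $2\cdot3^c$, and
$[E,G]\leq W$. Hence $|E:C_E(g)|\leq3^c$ for all $g$, which gives $k(G)\leq m$.
Moreover each coset $gE$ is a union of at most $3^c$ cosets of $C_E(g)$, and
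each of these consists of commuting elements. Therefore $nc(G)\leq m$.

Finally $\log|G|=1+(c^2+2c)\log3$, while $\log m=1+2c\log3$. Since
$4\log3<7$, we have $(\log m)^2\leq7\log|G|$.
\end{proof}

\section{The commutator subgroup}
\label{sec: derived}

We build up $G'$ from the bottom, and compare the size of each piece $N$ with
the drop $\delta(N)$ which it causes in $\lambda(G)$. The geometric mean of the
class sizes was used in \cite{GM} to bound the noncentral chief factors. The
new point here is to control the central factors as well, by means of the next
lemma.

\begin{lem}
\label{lem: central}
Let $N$ be a normal subgroup of $G$, let $C\leq G$, and let $x\in C$. Suppose
that $J=\{[x,c] : c\in C\}$ is contained in $N\cap Z(G)$. Then for all
$y\in C$,
$$
\log|J|\leq\delta_N(y)+\ell(xy).
$$
\end{lem}
\begin{proof}
The map $c\mapsto[x,c]$ is a homomorphism from $C$ onto $J$. The subgroup
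$C_C(xy)$ has index at most $2^{\ell(xy)}$ in $C$, so its image $J_1$ has index
at most $2^{\ell(xy)}$ in $J$. For $c\in C_C(xy)$ we have $xy=x[x,c]y^c$, and so
$y^c=y[x,c]^{-1}$. Thus $yJ_1\subseteq y^G\cap yN$.
\end{proof}

\begin{pro}
\label{pro: step}
Let $G$ be nonabelian, let $Z=Z(G)$, and let $V=M/Z$ be a minimal normal
subgroup of $G/Z$. Put $N=[M,G]$, $\lambda=\lambda(G)$ and $\delta=\delta(N)$.
Then there is a number $\theta$ with $0\leq\theta\leq\min(\delta,2)$ such that
$$
\log|N|\leq\theta\lambda+7\delta .
$$
\end{pro}
\begin{proof}
Let $w$ be the mean of $\log|V:C_V(g)|$ over $g\in G$. If $V$ is noncentral,
then lemma~\ref{lem: drop}(b) and theorem~\ref{thm: cited}(a) give
\begin{equation}
\label{eq: half}
\delta\geq w\geq\tfrac12\log|V| .
\end{equation}
There are three cases.

\medskip\noindent
{\bf (a) $V$ is central:} \\
Here $M=\langle x\rangle Z$, and $N=\{[x,g] : g\in G\}$ is central of order
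$|G:C_G(x)|$. Put $j=\log|N|\geq1$. Averaging lemma~\ref{lem: central} over
$C=G$ gives $j\leq\lambda+\delta$. If $\delta\geq1$, we take $\theta=1$.

Suppose that $\delta<1$. We have $\delta_N(y)\geq1$ for $y\notin C_G(x)$, so
$\delta\geq1-2^{-j}\geq\frac12$. Hence
$$
j=\delta j+(1-\delta)j\leq\delta(\lambda+\delta)+j2^{-j}
\leq\delta\lambda+\delta+1\leq\delta\lambda+3\delta ,
$$
and we take $\theta=\delta$.

\medskip\noindent
{\bf (b) $V$ is nonabelian:} \\
Here $M=M'Z$, so $N=M'$ is a perfect central extension of $V$. Since $V$ is a
direct product of nonabelian simple groups, theorem~\ref{thm: cited}(c) gives
$|N|\leq|V|^2$. By (\ref{eq: half}) we have $\log|N|\leq4\delta$, and we take
$\theta=0$.

\medskip\noindent
{\bf (c) $V$ is abelian and noncentral:} \\
Let $V$ be a $p$-group, with dual module $V^*$. Put $C=C_G(V)$, which contains
$M$, and let $J=[M,C]\leq N\cap Z$. Commutation is a $G$-invariant
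bimultiplicative map $V\times C\rightarrow J$, so $J$ is an elementary abelian
$p$-group. Fix $x\in M-Z$. The elements $u\in M$ with $[u,C]\leq[x,C]$ form a
normal subgroup of $G$ containing $Z$ and $x$, and this subgroup must be $M$.
Thus $J=\{[x,c] : c\in C\}$. Put $j=\log|J|$.

We first reduce to bounding $j$. The group $M/J$ is abelian and is centralized
by $C$. Passing to character groups gives an exact sequence of $G/C$-modules
$$
0\rightarrow V^*\rightarrow(M/J)^*\rightarrow(Z/J)^*\rightarrow0 .
$$
The kernel of the connecting map $(Z/J)^*\rightarrow H^1(G/C,V^*)$ consists of
the characters which extend to $G$-invariant characters of $M/J$. These are the
characters trivial on $(N\cap Z)/J$. So $|N\cap Z:J|\leq|V|$ by
theorem~\ref{thm: cited}(b). As $NZ=M$, we conclude from (\ref{eq: half}) that
\begin{equation}
\label{eq: reduce}
\log|N|\leq j+2\log|V|\leq j+4\delta .
\end{equation}

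Let $q$ be the order of the field $\End_G(V)$, and write $|V|=q^d$. Commutation
embeds the $G$-module $W=C/C_G(M)$ in $\Hom(V,J)$. So $W$ is a direct sum of
copies of $V^*$, say of $\mu$ copies. Each linear functional on $J$ gives a
$G$-map $W\rightarrow V^*$, and different functionals give different maps. Also
$\ell(g)\geq\log|W:C_W(g)|=\mu\log|V:C_V(g)|$ for all $g$. Therefore
\begin{equation}
\label{eq: mu}
j\leq\mu\log q \quad\text{and}\quad \mu w\leq\lambda .
\end{equation}

If $\mu\leq1$, then $j\leq\log|V|\leq2\delta$, and we take $\theta=0$. So assume
that $\mu\geq2$.

If $d\geq2$, then $\delta\geq w\geq\log q\geq1$. So $j\leq\lambda$ by
(\ref{eq: mu}), and we take $\theta=1$.

Now let $d=1$. Then $G/C$ is cyclic of some order $r$ with $2\leq r<q$, and
elements outside $C$ have no nonzero fixed points on $V$. Thus
$w=(1-\frac1r)\log q$. If $r\geq4$, then $j\leq\frac43\lambda$ by
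(\ref{eq: mu}), and $\delta\geq\frac34\log5>\frac43$. We take $\theta=\frac43$.

There remain $r=2$ and $r=3$. Let $\lambda_C$ be the mean of $\ell$ over $C$.
For $c\in C$, average $\ell(c)\leq\ell(h)+\ell(hc)$ over $h$ in a coset of $C$.
This shows that the mean of $\ell$ over every coset is at least
$\frac12\lambda_C$. Hence $r\lambda\geq\lambda_C+\frac{r-1}2\lambda_C$. The mean
of $\delta_N$ over $C$ is at most $r\delta$. So averaging
lemma~\ref{lem: central} over $y\in C$ gives
$$
j\leq r\delta+\lambda_C\leq3\delta+\theta\lambda,
\quad\text{where}\quad \theta=\frac{2r}{r+1}.
$$
In view of (\ref{eq: reduce}), it only remains to check that
$\delta\geq\theta$.

By lemma~\ref{lem: drop}(b), we have $\delta_N(y)\geq\log q$ for $y\notin C$,
and $\delta_N(y)\geq\log p$ for $y\in C-C_G(M)$. Since $|W|=q^\mu\geq9$, this
gives
$$
\delta\geq\Big(1-\frac1r\Big)\log q+\frac8{9r}\log p .
$$
If $r=2$, then $p\geq3$ and $\delta\geq\frac{17}{18}\log3>\frac43$. If $r=3$,
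then $q\geq4$ and $\delta\geq\frac43+\frac8{27}>\frac32$.
\end{proof}

\begin{thm}
\label{thm: derived}
For every finite group $G$ we have
$$
\log|G'|\leq\tfrac12\lambda(G)^2+8\lambda(G).
$$
\end{thm}
\begin{proof}
Put $F(t)=\frac12t^2+8t$, and use induction on $|G|$. The abelian case is
clear. Otherwise take $N$, $\lambda$, $\delta$ and $\theta$ as in
proposition~\ref{pro: step}. Then $1\neq N\leq G'$, so lemma~\ref{lem: drop}(a)
and induction give
$$
\log|G'|\leq F(\lambda-\delta)+\theta\lambda+7\delta .
$$
Since $\theta\leq\delta\leq\lambda$ and $\theta\leq2$, we have
\begin{align*}
F(\lambda)-F(\lambda-\delta)-\theta\lambda-7\delta
&=(\delta-\theta)\lambda-\tfrac12\delta^2+\delta \\
&\geq\delta\left(\tfrac12\delta-\theta+1\right)
\geq\delta\left(1-\tfrac12\theta\right)\geq0 .
\end{align*}
Hence $\log|G'|\leq F(\lambda)$.
\end{proof}

The groups giving the lower bound below are the standard extremal examples for
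Wiegold's problem.

\begin{cor}
\label{cor: derived}
For $n\geq3$, let $D(n)$ be the largest order of $G'$ among finite groups with
$nc(G)\leq n$. Then
$$
\tfrac12(\log n)^2-\tfrac32\log n\leq\log D(n)\leq\tfrac12(\log n)^2+8\log n .
$$
\end{cor}
\begin{proof}
The upper bound follows from theorem~\ref{thm: derived} and
lemma~\ref{lem: mean}.

For the lower bound let $r=\lfloor\log(n+1)\rfloor$, and make
$\mathbb{F}_2^r\times\Lambda^2\mathbb{F}_2^r$ into a group $G$ by
$$
(u,\alpha)(v,\beta)=\Big(u+v,\ \alpha+\beta+\sum_{i<j}u_iv_j\,e_i\wedge e_j\Big).
$$
The commutator of $(u,\alpha)$ and $(v,\beta)$ is $(0,u\wedge v)$. So these
elements commute exactly when $u$ and $v$ are linearly dependent. Thus
$nc(G)=2^r-1\leq n$, while $\log|G'|=\frac12r(r-1)$ and $r>\log n-1$.
\end{proof}

\section{Commuting complexes}

Let $A(G)$ be the poset of nontrivial abelian subgroups of $G$. It is shown in
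\cite{PY} that $C(G)$ is homotopy equivalent to the realization $|A(G)|$. We
use two standard tools from \cite{Q}. Comparable poset maps are homotopic. Also,
the inclusion of a subposet $Y_0$ in a poset $Y$ is a homotopy equivalence if
$\{B\in Y_0 : B\geq A\}$ is contractible for every $A\in Y$.

\begin{thm}
\label{thm: universal}
Let $\Delta$ be a nonempty finite simplicial complex. There is a metabelian
group $G$ with $Z(G)=1$ such that
$$
C(G)\simeq\bigvee_{t}Susp(\Delta)
$$
for some number $t\geq1$ of copies of the suspension of $\Delta$.
\end{thm}
\begin{proof}
Attaching a path of three edges at one vertex does not change the homotopy type
of $\Delta$. So we may assume that no vertex lies in every facet. Let the
vertices be $1,\dots,r$ and let the facets be $F_1,\dots,F_s$.

Choose distinct primes $p_1,\dots,p_r$, and let $H$ be cyclic of order
$p_1\cdots p_r$. The subgroups of $H$ correspond to the sets of vertices. Let
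$K_j$ be the subgroup corresponding to $F_j$. Choose a prime $q\equiv1$ modulo
$|H|$, and let $H$ act on $V_j=\mathbb{F}_q$ through a character with kernel
$K_j$. Put
$$
V=V_1\oplus\dots\oplus V_s, \qquad G=V\rtimes H .
$$
The $K_j$ are proper subgroups with trivial intersection. So $C_V(H)=0$ and $H$
acts faithfully, whence $Z(G)=1$.

Consider the subposets
$$
Y_0=\{A\in A(G) : A\cap V\neq0\}\ \subseteq\ Y=\{A\in A(G) : C_V(A)\neq0\}.
$$
The poset $Y_0$ is contractible, via $A\geq A\cap V\leq V$. For $A\in Y$, the
poset $\{B\in Y_0 : B\geq A\}$ is contractible, via
$$
B\geq A(B\cap V)\leq A\,C_V(A).
$$
Hence $Y$ is contractible, and $C(G)\simeq|A(G)|/|Y|$.

A member $A$ of $A(G)-Y$ has order prime to $q$, so it lies in a conjugate $H^v$
with $v\in V$. The vector $v$ is unique, because $C_V(A)=0$. Since $Y$ is closed
under passing to nontrivial subgroups, every chain not contained in $Y$ has its
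largest member outside $Y$. Such a chain therefore lies in $A(H^v)$ for exactly
one $v$. It follows that $|A(G)|/|Y|$ is a wedge of $|V|$ copies of
$|A(H)|/|A(H)\cap Y|$.

Now $|A(H)|$ is the barycentric subdivision of the full simplex on
$\{1,\dots,r\}$. A subgroup of $H$ lies in $Y$ exactly when it is contained in
some $K_j$, so $|A(H)\cap Y|$ is the barycentric subdivision of $\Delta$. The
quotient is thus homotopy equivalent to $Susp(\Delta)$.
\end{proof}

The path with facets $\{1,2\}$, $\{2,3\}$, $\{3,4\}$ is contractible, and no
vertex lies in all three facets. Running the construction on it with $|H|=210$
and $q=211$ gives

\begin{cor}
\label{cor: false}
There is a metabelian group $G$ of order $210\cdot211^3$ such that $Z(G)=1$ and
$C(G)$ is contractible.
\end{cor}

If $\Delta$ is the real projective plane, we get instead a commuting complex
which is rationally acyclic but not contractible.

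All of these groups have a nontrivial abelian normal subgroup. Quillen's
conjecture, whose proof has recently been announced in \cite{OA}, suggests the
following replacement for the conjecture of \cite{PY}. We have not proved it.

\begin{conj}
If $C(G)$ is contractible, then $G$ has a nontrivial abelian normal subgroup.
\end{conj}

\begin{thebibliography}{99}

\bibitem{AS} N. Alon and J. H. Spencer, \emph{The Probabilistic Method}, 4th
ed., Wiley, 2016.

\bibitem{AG} M. Aschbacher and R. Guralnick, Some applications of the first
cohomology group, \emph{J. Algebra} \textbf{90} (1984), 446--460.

\bibitem{At} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and
R. A. Wilson, \emph{Atlas of Finite Groups}, Clarendon Press, Oxford, 1985.

\bibitem{F} H. Flanders, On spaces of linear transformations with bounded rank,
\emph{J. London Math. Soc.} \textbf{37} (1962), 10--16.

\bibitem{Go} I. Gorshkov, On the order of a finite group with trivial centre and
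bounded conjugacy classes, arXiv:2609.31387 (2026).

\bibitem{GM} R. M. Guralnick and A. Mar\'oti, Average dimension of fixed point
spaces with applications, \emph{Adv. Math.} \textbf{226} (2011), 298--308.
Theorem numbers refer to arXiv:1001.3836.

\bibitem{H} P. Hall, Finite-by-nilpotent groups, \emph{Proc. Cambridge Philos.
Soc.} \textbf{52} (1956), 611--616.

\bibitem{L1} G. Lecomte, The exact central-index profile of groups with bounded
noncommutativity, arXiv:2611.00943 (2026).

\bibitem{L2} G. Lecomte, Abelian covers and the index of the centre in a group,
arXiv:2611.15068 (2026).

\bibitem{N} B. H. Neumann, A problem of Paul Erd\H os on groups, \emph{J.
Austral. Math. Soc. Ser. A} \textbf{21} (1976), 467--472.

\bibitem{OA} OpenAI, Rational homology and Quillen's conjecture, preprint
(2026), github.com/openai/math.

\bibitem{PY} J. Pakianathan and E. Yal\c c\i n, On commuting and non-commuting
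complexes, \emph{J. Algebra} \textbf{236} (2001), 396--418.

\bibitem{PS} K. Podoski and B. Szegedy, Bounds for the index of the centre in
capable groups, \emph{Proc. Amer. Math. Soc.} \textbf{133} (2005), 3441--3445.

\bibitem{P} L. Pyber, The number of pairwise non-commuting elements and the
index of the centre in a finite group, \emph{J. London Math. Soc. (2)}
\textbf{35} (1987), 287--295.

\bibitem{Q} D. Quillen, Homotopy properties of the poset of nontrivial
$p$-subgroups of a group, \emph{Adv. Math.} \textbf{28} (1978), 101--128.

\bibitem{V} M. R. Vaughan-Lee, Breadth and commutator subgroups of $p$-groups,
\emph{J. Algebra} \textbf{32} (1974), 278--285.

\bibitem{W} J. Wiegold, Groups with boundedly finite classes of conjugate
elements, \emph{Proc. Roy. Soc. London Ser. A} \textbf{238} (1957), 389--401.

\end{thebibliography}

\end{document}
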